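\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Abundance for slc surfaces]
{A short proof of abundance for semi log canonical surfaces
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{step}{Step}
\newtheorem{para}[thm]{}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's abundance theorem for semi log
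canonical surfaces in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Semi log canonical (slc) pairs are the non-normal counterparts of log
canonical (lc) pairs. The purpose of this paper is to give a simpler
proof of the following theorem of Tanaka \cite{Tanaka16}.

\begin{thm}\label{intro}
Let $k$ be an algebraically closed field of characteristic $p>0$.
For every projective slc surface $(X,\Delta)$ over $k$ with
$K_X+\Delta$ nef, the divisor $K_X+\Delta$ is semi-ample.
\end{thm}

We recall the earlier work. In characteristic zero, abundance for slc
surfaces goes back to \cite[Chapters~8 and~12]{FA}. Fujino
\cite{Fujino} treated threefolds by gluing sections which are invariant
on the boundary. Hacon and Xu \cite{HX} found a second method, based on
Koll\'ar's gluing theory.

Both methods have been carried over to positive characteristic. Each
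starts from Fujita's abundance theorem for lc surfaces \cite{Fujita84},
and the problem is to descend semi-ampleness from the normalization.
Tanaka follows Fujino. He studies the boundary of a dlt model by means
of the log minimal model program, a relative Kawamata--Viehweg
vanishing theorem and Keel's semi-ampleness theorem, and he descends
sections through a calculation of the normalization of nodes. Posva
\cite{Posva1} follows Hacon and Xu, and obtains the theorem over
arbitrary fields of positive characteristic. He uses a comparison of
minimal lc centres from \cite{Posva2}, proves that an equivalence
relation on the canonical model is finite, forms its quotient, and
descends a polarization to it. For threefolds in characteristic $p>42$,
see \cite{Qin}.

We also start from Fujita's theorem, and we keep Fujino's invariant
sections. The simplification comes from two changes.
\begin{enumerate}
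\item The boundary is controlled by one intersection inequality on a
smooth surface $Y$. If a chain of $(K_Y+B)$-trivial curves joins two
separate parts of $\lfloor B\rfloor$, then this chain, weighted by its
log discrepancies, is nef (Lemma~\ref{chain}). Hence it cannot lie in a
negative definite curve. We apply this once to a fibre and once to the
negative part of a Zariski decomposition.
\item Sections are compared only through their values at closed points.
A section which is constant on the fibres of a proper surjection
descends after a Frobenius power (Lemma~\ref{frob}). Extension from the
boundary and descent to $X$ then follow from the same lemma on double
covers (Lemma~\ref{double}).
\end{enumerate}
As a result, the passage from lc to slc surfaces needs no log minimal
model program, no theory of dlt pairs, no vanishing theorem except
Serre's, and no quotient by an equivalence relation. Keel's
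semi-ampleness theorem is not used either. From Mori theory we need only
the description of extremal rays of smooth surfaces. Characteristic two
requires no separate argument, because the fibres of an inseparable
double cover are single points.

Several ingredients are borrowed. Invariant sections and their
construction by symmetrization come from \cite{Fujino} and
\cite{Tanaka16}. The comparison of residues at a node, or at the two
ends of a $\PP^1$, is familiar from \cite{Fujino} and
\cite[Chapters~4 and~5]{Kollar}. Frobenius descent is taken from
\cite{Keel}, and purely inseparable morphisms are used in related
settings in \cite{Waldron} and \cite{Posva1}. The statements of
Propositions~\ref{fibre} and~\ref{ruling} are forms of Shokurov's
connectedness results (see \cite[12.3.1]{FA},
\cite[Section~3.3]{Prokhorov} and \cite[Section~2]{Tanaka16}), and the
calculation in Lemma~\ref{chain} is of the kind used to classify lc
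surface singularities (cf.\ \cite[Section~4.1]{KM}). What this paper
adds is the derivation of these two propositions from
Lemma~\ref{chain}, and the pointwise argument which makes them
sufficient.

\begin{para}[Overview of contents]
Section~1 fixes the terminology. Section~2 describes what happens when
a reduced boundary is disconnected. Section~3 contains one lemma on
nodes and one on descent. Theorem~\ref{intro} is proved in Section~4.
Section~5 states the results on surfaces which we quote, and constructs
the smooth model on which we work.
\end{para}

\section{Notations}

The ground field $k$ is algebraically closed of characteristic $p>0$.
A {\em variety} is a reduced separated $k$-scheme of finite type,
possibly reducible or disconnected. {\em Curves} and {\em surfaces} are
varieties of pure dimension one and two. Points are closed unless we
say otherwise. A {\em contraction} is a morphism $g\colon Y\to V$ of
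irreducible normal projective varieties with $g_*\MO_Y=\MO_V$. A
{\em boundary} is a $\Q$-divisor with coefficients in $[0,1]$.

Our definition of slc surfaces is that of \cite[1.41, 5.10]{Kollar} and
\cite{Tanaka16}. A {\em node} is a local ring $R/(\phi)$, where
$(R,\mathfrak n)$ is a regular local ring of dimension two,
$\phi\in\mathfrak n^2$, and the class of $\phi$ in
$\mathfrak n^2/\mathfrak n^3$ is not a square. In particular,
$\phi\notin\mathfrak n^3$. Let $X$ be an $S_2$ surface whose local
rings of dimension one are regular or nodes. Let $\Delta$ be an
effective $\Q$-divisor with no component in $\Sing X$ such that
$K_X+\Delta$ is $\Q$-Cartier. On the normalization
$\nu\colon\bar X\to X$, pulling back forms gives
$$\nu^*(K_X+\Delta)=K_{\bar X}+\bar\Delta,$$
where $\bar\Delta$ is the sum of the conductor divisor and the strict
transform of $\Delta$. The pair $(X,\Delta)$ is {\em slc} if
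$(\bar X,\bar\Delta)$ is lc. The conductor divisor is then reduced.

For a line bundle $M$ on a variety $T$ and a point $x\in T$, put
$M(x):=M\otimes k(x)$. Let $h\colon W\to T$ be a morphism and let
$s\in H^0(W,h^*M)$. The values of $s$ at the points of $h^{-1}(x)$ all
lie in $M(x)$, so we may ask whether $s$ is {\em constant} on a subset
of $h^{-1}(x)$. It is always constant on a connected proper subvariety
of $h^{-1}(x)$.

\section{Boundaries on smooth surfaces}

Throughout this section, $Y$ is an irreducible smooth projective
surface and $B$ is a boundary on $Y$. We put
$$S:=\lfloor B\rfloor,\qquad L:=K_Y+B.$$
The main results are Propositions~\ref{fibre} and~\ref{ruling}. Both
come from the following lemma.

\begin{lem}\label{chain}
Let $W\subset Y$ be a connected curve such that $L$ has degree zero on
each irreducible component of $W$. If $S\cap W$ is disconnected, then
$W$ contains the support of a non-zero effective nef $\Q$-divisor $A$
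which has no component in common with $S$.
\end{lem}

\begin{proof}
Write $S\cap W=\Sigma_1\amalg\Sigma_2$ with $\Sigma_1,\Sigma_2$ closed
and non-empty. As $W$ is connected, it has irreducible components
$E_1,\dots,E_r$ such that consecutive terms of the sequence
$$\Sigma_1,\ E_1,\ \dots,\ E_r,\ \Sigma_2$$
meet. Choose $r$ minimal. Then the $E_i$ are distinct, and none of them
lies in $S$. Indeed, if, say, $E_i\subset\Sigma_1$, then $i<r$ and we
could drop $E_1,\dots,E_i$.

Put $E:=\sum E_i$. Counting the two neighbours of $E_i$ in the
sequence, we get $(S+E-E_i)\cdot E_i\geq2$. Let $b_i<1$ be the
coefficient of $E_i$ in $B$, and set
$$A:=\sum(1-b_i)E_i.$$
The divisor $B+A-S-E$ is effective and contains no $E_i$. Therefore
\begin{align*}
A\cdot E_i&=(K_Y+B+A)\cdot E_i\\
&\geq(K_Y+E_i)\cdot E_i+(S+E-E_i)\cdot E_i\geq-2+2=0
\end{align*}
for every $i$. Thus $A$ is nef.
\end{proof}

We first apply the lemma to a fibre.

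\begin{prop}\label{fibre}
Let $g\colon Y\to V$ be a contraction with $\dim V\geq1$ and
$L\equiv_g0$. Suppose that $S\cap g^{-1}(v)$ is disconnected for a
point $v\in V$. Then:
\begin{enumerate}
\item $V$ is a curve, and $g^{-1}(v)$ contains no component of $S$.
\item A general fibre $F$ is isomorphic to $\PP^1$, is disjoint from
$\Supp(B-S)$, and meets $S$ transversally in exactly two points.
\end{enumerate}
\end{prop}

\begin{proof}
Take $A$ as in Lemma~\ref{chain} for $W=g^{-1}(v)_{\rm red}$. Since
$A^2\geq0$, Theorem~\ref{classical} shows that $V$ is a curve and that
$\Supp A=W$. This proves (1).

Let $\Gamma$ be the normalization of the horizontal part of $S$. By
(1), $\Gamma$ has at least two points over $v$. Hence
$S\cdot F=\deg(\Gamma\to V)\geq2$. As $F$ is integral, we obtain
$$-2\leq2p_a(F)-2=K_Y\cdot F=-B\cdot F\leq-S\cdot F\leq-2.$$
So $F\simeq\PP^1$, $(B-S)\cdot F=0$ and $S\cdot F=2$. The double cover
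$\Gamma\to V$ has two points over $v$. It is therefore \'etale over
$v$, and hence over a general point. This proves (2).
\end{proof}

Next we apply the lemma to a Zariski decomposition.

\begin{prop}\label{ruling}
Suppose that $L\equiv0$ and that $S$ is disconnected. Then there is a
contraction $g\colon Y\to V$ onto a curve such that $g(S)=V$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We find a nef $\R$-divisor $P$ with $P^2=0$ and $P\cdot S>0$.

Fix an ample divisor $H$. Let $\lambda>0$ be the largest real number
for which $H-\lambda S$ is pseudo-effective, and let
$$H-\lambda S=P+N$$
be the Zariski decomposition (Theorem~\ref{zariski}). This divisor is
not big, so $P^2=0$. It follows that $\lambda P\cdot S=P\cdot H$, and
it remains to show that $P\not\equiv0$.

If $P\equiv0$, then $\lambda S+N\equiv H$, so $W:=\Supp(S+N)$ is
connected by the Hodge index theorem. Lemma~\ref{chain} gives a
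non-zero effective nef $\Q$-divisor supported in $\Supp N$. This is
impossible, because $N$ is negative definite.
\end{step}

\begin{step}
We show that $P$ is numerically proportional to the fibre of a ruling.

We have $K_Y\cdot P=-B\cdot P\leq-S\cdot P<0$. The face
$P^\perp\cap\NE(Y)$ of $\NE(Y)$ contains the class of $P$, so one of
its extremal rays is $K_Y$-negative. Also $Y\not\simeq\PP^2$, since
$P\not\equiv0$ and $P^2=0$. By Theorem~\ref{mori}, the ray is spanned
by a $(-1)$-curve or by a fibre of a $\PP^1$-bundle structure on $Y$.
In the first case we blow the curve down to get a smooth surface $Y'$.
Then $P$ is the pull-back of a nef $\R$-divisor $P'$ with $P'^2=0$ and
$K_{Y'}\cdot P'<0$, and we repeat the argument with $(Y',P')$.

After finitely many steps, we obtain a contraction $g\colon Y\to V$
onto a curve whose fibre $F$ satisfies $P\cdot F=0$. By the Hodge index
theorem, $P\equiv cF$ with $c>0$. Hence $S\cdot F>0$.\qedhere
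\end{step}
\end{proof}

\section{Nodes and Frobenius descent}

This section prepares the descent of sections. Nodes will matter only
where the normalization fails to be injective, and there they are easy
to describe.

\begin{lem}\label{node}
Let $(X,\Delta)$ be an slc surface and let $x$ be a general point of an
irreducible curve $D\subset\Sing X$. If $x$ has more than one preimage
in $\bar X$, then
$$\widehat\MO_{X,x}\simeq k[[a,b,w]]/(ab),$$
with $D$ given by $a=b=0$.
\end{lem}

\begin{proof}
Since $x$ is general, $D$ is smooth and equal to $\Sing X$ near $x$.
The local ring of $X$ at the generic point of $D$ is a node. Hence the
ideal of $D$ at $x$ has two generators $a',b'$ which satisfy a relation
$\alpha a'^2+\beta a'b'+\gamma b'^2=0$, where one of
$\alpha,\beta,\gamma\in\MO_{X,x}$ is a unit. Let $w\in\MO_{X,x}$ lift a
local parameter of $D$. The ring $\widehat\MO_{X,x}$ is reduced of pure
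dimension two, so it has the form $k[[a',b',w]]/(\psi)$. The relation
shows that $\psi$ has order at most two.

The preimages of $x$ correspond to the prime factors of $\psi$. Thus
$\psi=ab$ with $a$ and $b$ of order one. On the smooth branch
$\{a=0\}$ the conductor is defined by $b$. It is reduced and supported
on $D$, so $(a,b)$ is the ideal of $D$. Therefore $a,b,w$ are
coordinates.
\end{proof}

The next lemma is the only place where we use $p>0$.

\begin{lem}\label{frob}
Let $h\colon W\to T$ be a proper surjective morphism of varieties and
let $M$ be a line bundle on $T$. If $s\in H^0(W,h^*M)$ is constant on
every fibre of $h$, then $s^q\in h^*H^0(T,M^{\otimes q})$ for some
power $q$ of $p$.
\end{lem}

\begin{proof}
When $h$ is a finite universal homeomorphism, this is
\cite[Lemma~1.4]{Keel}; the reason is that a power of the Frobenius
morphism of $T$ factors through $h$.

In general, view $s$ as a $T$-morphism from $W$ to the total space of
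$M$, and let $T'$ be its reduced image. Then $T'\to T$ is proper and
affine, hence finite. It is bijective on $k$-points by assumption, so
it is a universal homeomorphism. Now $s$ is the pull-back of the
tautological section on $T'$, to which the first case applies.
\end{proof}

\section{Abundance for slc surfaces}

We now prove the main theorem, using the following notation.

\begin{nota}\label{setting}
Let $(X,\Delta)$ be a projective slc surface with $K_X+\Delta$ nef.
Take the smooth model $\pi\colon Y\to X$ of Lemma~\ref{model}, which
may be disconnected, and write
$$L:=K_Y+B=\pi^*(K_X+\Delta),\qquad S:=\lfloor B\rfloor.$$
The letter $m$ always denotes a positive {\em even} integer such that
$m(K_X+\Delta)$ is Cartier. For an irreducible component $C$ of $S$,
put $B_C:=(B-C)|_C$. The Poincar\'e residue gives an identification
$$\MO_Y(mL)|_C=\MO_C(m(K_C+B_C)),$$
by which we regard sections of the left side as rational $m$-canonical
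forms on $C$.
\end{nota}

\begin{dfn}[cf.\ \cite{Fujino}, \cite{Tanaka16}]
A section $s\in H^0(S,mL|_S)$ is {\em invariant} if
$\sigma^*(s|_{C'})=s|_C$ for all irreducible components $C,C'$ of $S$,
equal or not, and all isomorphisms of pairs
$\sigma\colon(C,B_C)\to(C',B_{C'})$.
\end{dfn}

Powers of invariant sections are invariant. We first check that there
are enough such sections.

\begin{prop}\label{exist}
For every $y\in S$, there are an integer $m$ and an invariant section
$s\in H^0(S,mL|_S)$ with $s(y)\neq0$.
\end{prop}

\begin{proof}
Let $C$ be an irreducible component of $S$. At a point of
$\lfloor B_C\rfloor$ with local parameter $t$, the fibre of
$\MO_C(m(K_C+B_C))$ has the basis $(dt/t)^m$, which is independent of
$t$. Call a section {\em normalized} if it takes this value at every
point of $\lfloor B_C\rfloor$.

Fix $c\in C$ and put $G:=\Aut(C,B_C)$. We claim that, for some $m$,
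there is a normalized $G$-invariant section which is non-zero at $c$.
If $(C,B_C)\simeq(\PP^1,0+\infty)$, take $(dt/t)^m$. If $C$ is elliptic
and $B_C=0$, take a suitable power of a non-zero regular $1$-form; the
translations fix this form and have finite index in $G$. In all other
cases $G$ is finite, because $B_C$ is a boundary and
$\deg(K_C+B_C)\geq0$. Choose a normalized section $\theta$ without
zeros on the orbit $Gc$. If the degree is positive, $\theta$ exists for
large $m$ by ampleness. If the degree is zero, then $C\simeq\PP^1$ and
$\lfloor B_C\rfloor$ is at most one point, so we can rescale a nowhere
vanishing section. The product $\prod_{\sigma\in G}\sigma^*\theta$
proves the claim.

Pick one component in each isomorphism class of the pairs $(C,B_C)$,
in such a way that one of them contains $y$. Apply the claim to each,
with $c=y$ for that one, and take powers to make $m$ common. Transport
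the resulting forms to the other components by isomorphisms of pairs.
By $G$-invariance, the choice of these isomorphisms does not matter.

It remains to glue. Near a singular point of $S$ we have
$B=S=\{ab=0\}$ for local parameters $a,b$. Since $m$ is even, the
generator $(da\wedge db/ab)^m$ of $\MO_Y(mL)$ restricts to $(da/a)^m$
and $(db/b)^m$ on the two branches. So our normalized forms agree at
this point, and they define the required section on $S$.
\end{proof}

Invariance will be used only through the following lemma.

\begin{lem}\label{double}
Let $Y_0$ be a union of connected components of $Y$. Let
$h\colon Y_0\to T$ be a morphism to a projective variety, and let $M$
be a line bundle on $T$ with a fixed isomorphism
$h^*M\simeq\MO_{Y_0}(mL)$. Let $D\subset T$ be an irreducible curve,
and let $\Gamma$ be the disjoint union of the irreducible components of
$S\cap Y_0$ which are mapped onto $D$. Suppose that:
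\begin{enumerate}
\item $\Gamma\to D$ is generically \'etale of degree two.
\item For general $x\in D$ and a generator $e$ of $M$ near $x$, the
form $(h^*e)|_\Gamma$ has the same value in $\omega_D^{\otimes m}(x)$
at the two points over $x$.
\end{enumerate}
Then every invariant section $s\in H^0(S,mL|_S)$ is constant on the
fibre of $\Gamma\to D$ over each smooth point of $D$.
\end{lem}

\begin{proof}
Let $\tau$ be the involution of the smooth projective curve $\Gamma$
given by (1), and let $B_\Gamma$ be the divisor which equals $B_C$ on
each component $C$. Take any $x\in D$ and a generator $e$ of $M$ near
$x$. Condition (2) does not depend on the choice of generator, so the
rational form $\theta:=(h^*e)|_\Gamma$ satisfies $\tau^*\theta=\theta$.
Over a neighbourhood of $x$, the divisor of $\theta$ is $-mB_\Gamma$.
As $x$ is arbitrary, $\tau$ preserves $B_\Gamma$.

Hence $\tau$ fixes the form $s|_\Gamma$. It then fixes the function
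$s|_\Gamma/\theta$, which is regular over $x$ and expresses $s$ in the
basis $e$. If $D$ is smooth at $x$, the fibre over $x$ is a single
$\tau$-orbit, and the assertion follows.
\end{proof}

The first application lets us extend invariant sections to $Y$.

\begin{prop}\label{constant}
Let $Y_0$ be a connected component of $Y$, let $g\colon Y_0\to V$ be a
contraction, and let $M$ be a line bundle on $V$ with
$g^*M\simeq\MO_{Y_0}(mL)$. Then every invariant section
$s\in H^0(S,mL|_S)$ is constant on $S\cap g^{-1}(v)$ for each $v\in V$.
\end{prop}

\begin{proof}
We may assume that $S\cap g^{-1}(v)$ is disconnected.
\setcounter{step}{0}
\begin{step}
Suppose that $\dim V\geq1$. By Proposition~\ref{fibre}(1), $V$ is a
smooth curve and only horizontal components of $S$ meet $g^{-1}(v)$. It
is thus enough to check the conditions of Lemma~\ref{double} for $h=g$
and $D=V$. The first one holds by Proposition~\ref{fibre}(2).

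Let $F\simeq\PP^1$ be a general fibre, with a coordinate $t$ such that
$S\cap F=\{0,\infty\}$. Let $w$ be a local parameter and $e$ a
generator of $M$ at $g(F)$. We have $B=S$ near $F$, and the wedge
product with $dw$ identifies $\omega_F(0+\infty)$ with
$\omega_Y(S)|_F$. Therefore
$$(g^*e)|_F=c\left(\frac{dt}{t}\wedge dw\right)^m$$
for some $c\in k^\times$. The residues of this form at $0$ and $\infty$
are $c(dw)^m$ and $c(-dw)^m$. They are equal, which is the second
condition.
\end{step}

\begin{step}
Suppose that $V$ is a point. Then $\MO_{Y_0}(mL)$ is trivial, and $s$
is a locally constant function on $S\cap Y_0$. By
Proposition~\ref{ruling}, there is a contraction $g'\colon Y_0\to V'$
onto a curve such that some irreducible component $C$ of $S$ meets
every fibre. By Step~1 for $g'$ and $\MO_{V'}$, the function $s$ is
constant on each fibre of $S\cap Y_0\to V'$. It is also constant on
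$C$, so it is constant on $S\cap Y_0$.\qedhere
\end{step}
\end{proof}

The second application lets us descend sections from $Y$ to $X$.

\begin{prop}\label{descend}
Let $u\in H^0(Y,mL)$ be a section such that $u|_S$ is invariant. Then
$u^q\in\pi^*H^0(X,qm(K_X+\Delta))$ for some power $q$ of $p$.
\end{prop}

\begin{proof}
Put $M:=\MO_X(m(K_X+\Delta))$. Since $X$ is an $S_2$ surface, sections
of $M^{\otimes q}$ extend across finite sets. By Lemma~\ref{frob}, it
is enough to show that $u$ is constant on $\pi^{-1}(x)$ for all but
finitely many $x\in X$. Outside a finite subset of $X$, the morphism
$\pi$ is the normalization. So we only have to consider a general point
$x$ of an irreducible curve $D\subset\Sing X$ whose general points have
more than one preimage.

We check the conditions of Lemma~\ref{double} for $h=\pi$. The curves
on $Y$ which dominate $D$ come from the conductor, so they lie in $S$.
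By Lemma~\ref{node}, they form a double cover of $D$ which is \'etale
over $x$. Near $x$ we have $M=\omega_X^{\otimes m}$. In the coordinates
of Lemma~\ref{node}, $\omega_X$ is generated by the residue of
$da\wedge db\wedge dw/ab$. On the two branches, this generator is
$$\frac{db}{b}\wedge dw\qquad\text{and}\qquad-\frac{da}{a}\wedge dw.$$
Its residues along the preimage of $D$ are $dw$ and $-dw$, whose $m$-th
powers agree. Hence Lemma~\ref{double} applies, and $u$ is constant on
$\pi^{-1}(x)$.
\end{proof}

We are ready to prove Theorem~\ref{intro}.

\begin{thm}\label{main}
For every projective slc surface $(X,\Delta)$ with $K_X+\Delta$ nef,
the divisor $K_X+\Delta$ is semi-ample.
\end{thm}

\begin{proof}
We use Notation~\ref{setting}. By Theorem~\ref{fujita}, $L$ is
semi-ample. Let $f\colon Y\to Z$ be the disjoint union of the
contractions which $L$ defines on the connected components of $Y$. Then
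$\MO_Y(mL)\simeq f^*H$ for some $m$ and an ample line bundle $H$ on $Z$.
Give $T:=f(S)$ the reduced structure.

Fix $x\in X$, choose $y\in\pi^{-1}(x)$ and put $z:=f(y)$. We claim
that some positive power of $H$ has a section $s_0$ on $T\cup\{z\}$
such that $s_0(z)\neq0$ and the pull-back of $s_0$ to $S$ is invariant.
If $z\notin T$, take $s_0$ to be zero on $T$ and non-zero at $z$. If
$z\in T$, Proposition~\ref{exist} gives an invariant section $s$ which
is non-zero at a point of $S\cap f^{-1}(z)$. After replacing $s$ and
$H$ by powers, $s$ is a section of $f^*H|_S$. It is constant on the
fibres of $S\to T$ by Proposition~\ref{constant}. By Lemma~\ref{frob},
a power of $s$ descends to $T$, and the claim follows.

By Serre vanishing, a power of $s_0$ extends to $Z$. Let $u$ be the
pull-back of this extension to $Y$. Then $u(y)\neq0$ and $u|_S$ is
invariant. By Proposition~\ref{descend}, some positive multiple of
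$K_X+\Delta$ has a global section which does not vanish at $x$. Since
$x$ is arbitrary and $X$ is quasi-compact, $K_X+\Delta$ is semi-ample.
\end{proof}

\section{Appendix: Standard results on surfaces}

We state the theorems on surfaces quoted above. In all four, $Y$ is an
irreducible smooth projective surface over $k$.

\begin{thm}[\cite{Fujita84}; see also \cite{Tanaka14}]\label{fujita}
If $B$ is a boundary on $Y$ and $K_Y+B$ is nef, then $K_Y+B$ is
semi-ample.
\end{thm}

\begin{thm}[{\cite{Fujita79}; see \cite[Theorem~3.1]{Enokizono} for real
coefficients}]\label{zariski}
Every pseudo-effective $\R$-divisor on $Y$ is a sum $P+N$, where $P$ is
nef, $N$ is effective, $P\cdot N=0$, and the components of $N$, if any,
have a negative definite intersection matrix.
\end{thm}

\begin{thm}[{\cite[Theorem~2.1]{Mori}; see also
\cite[Theorem~1.28]{KM}}]\label{mori}
If $Y\not\simeq\PP^2$, then each $K_Y$-negative extremal ray of
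$\NE(Y)$ is spanned by a $(-1)$-curve or by a fibre of a $\PP^1$-bundle
structure on $Y$.
\end{thm}

\begin{thm}[{\cite[Chapter~2 and Corollary~7.3]{Badescu}}]
\label{classical}
Let $g\colon Y\to V$ be a contraction and let $A\neq0$ be a
$\Q$-divisor supported in a fibre. If $\dim V=2$, then $A^2<0$. If
$\dim V=1$, then $A^2\leq0$, with equality only if $A$ is a rational
multiple of the whole fibre. In the latter dimension, a general fibre
of $g$ is integral.
\end{thm}

Finally, we construct the model used in Section~4.

\begin{lem}\label{model}
Let $(X,\Delta)$ be a projective slc surface. There is a projective
resolution $Y\to\bar X$ with the following properties, where
$\pi\colon Y\to X$ is the induced morphism,
$K_Y+B=\pi^*(K_X+\Delta)$ and $S=\lfloor B\rfloor$.
\begin{enumerate}
\item $B$ is a boundary, $S$ is a simple normal crossing divisor, and
$B=S$ near each singular point of $S$.
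\item For each irreducible component $C$ of $S$, the divisor
$(B-C)|_C$ is a boundary.
\end{enumerate}
\end{lem}

\begin{proof}
On the minimal resolution of $\bar X$, the divisor $B$ is effective and
$(Y,B)$ is lc. Let $y$ be a singular point of $S$. The exceptional
curve of the blow-up at $y$ has coefficient $\mult_yB-1\geq1$, and log
canonicity forces equality. So $B=S$ near $y$, and the blow-up keeps
$B$ effective and replaces $S$ by its reduced total transform. By
embedded resolution of curves, finitely many such blow-ups give (1).

The divisor in (2) is effective. By adjunction it equals
$(B'-C')|_{C'}$, where $K_{Y'}+B'$ is the pull-back of $K_Y+B$ to a log
resolution $Y'$ and $C'\simeq C$ is the strict transform. Hence its
coefficients are at most one.
\end{proof}

\end{document}
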